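\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Global Well-posedness and Scattering for the Three Dimensional Simplified Inertial Ericksen-Leslie System in Unweighted Sobolev Spaces}
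\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the undamped inertial Ericksen-Leslie system in $\R^3$, in which the Navier-Stokes equations are coupled to a wave map into the sphere. We prove global well-posedness, a uniform bound and scattering for data that are small in $H^s$, $s>2$, with no spatial weight and no angular regularity. The range extends to $s>3/2$ under a low frequency condition on the velocity alone. We also show that the uniform bound is false for $0<s<1$.
\end{abstract}

\section{Introduction}
In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $v\in\R^3$, a pressure $\mathfrak p$ and an orientation field $d\in\Sp$. If the inertia of the molecules is retained, and the Leslie stress and the damping are dropped, the equations on $\R^3\times\R^+$ are
\begin{equation}\label{EL}
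\begin{cases}
\partial_t v+v\cdot\nabla v+\nabla \mathfrak p=\Delta v-\nabla\cdot(\nabla d\otimes\nabla d),\\
D_t^2d-\Delta d=(|\nabla d|^2-|D_td|^2)d,\\
\nabla\cdot v=0,
\end{cases}
\end{equation}
where $D_t=\partial_t+v\cdot\nabla$. We study the stability of the equilibrium $(0,\ee)$, where $\ee\in\Sp$ is constant.

Jiang-Luo \cite{JL} proved local well-posedness for $(v,D_td,\nabla d)\in H^k$ with integer $k\geq3$, and global well-posedness for small data when damping is present. Without damping, the first global result is due to Cai-Wang \cite{CW}. They require smallness of up to nine derivatives, rotations and dilations of the data, and their highest-order energy is allowed to grow like $t^\delta$. Huang-Jiang-Luo-Zhao \cite{HJLZ} included an anisotropic viscous stress and obtained a uniform bound in $H^{60}$, assuming smallness of up to six vector fields applied to the data. They treated the compressible model in \cite{HJLZ2}. In two dimensions, with target $\mathbb S^1$, Huang-Jiang-Zhao \cite{HJZ} proved almost global existence and X.~Wang \cite{Wang} proved global existence and scattering.

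All these long time results for the undamped system use weighted norms to produce pointwise decay. The need for weights is related to the failure of the $L^2_tL^\infty_x$ Strichartz estimate in $\R^3$. Even for cubic quasilinear wave systems, the recent global theorem of Gao-Li-Yin \cite{GLY} assumes a small positive power of $|x|$ as a weight. For a global result with nonlocalized data in a different quasilinear problem, see Ifrim-Pineau-Tataru \cite{IPT}.

Here we remove the weights for \eqref{EL}. Write
\[
q=D_td,\qquad U=(v,q,\nabla d),\qquad U_0=U|_{t=0}=(v_0,q_0,\nabla d_0).
\]
The data are always assumed to satisfy $\nabla\cdot v_0=0$, $|d_0|=1$, $q_0\cdot d_0=0$ and $d_0-\ee\in L^6$. Our main result is the following.

\begin{thm}\label{thm}
Assume one of the two conditions
\begin{align*}
&\text{\rm(A)}\quad s>2,\qquad \|U_0\|_{H^s}\leq\epsilon_0;\\
&\text{\rm(B)}\quad s>\tfrac32,\qquad \|U_0\|_{H^s}+\int_0^\infty\|e^{t\Delta}v_0\|_{L^\infty}\rmd t\leq\epsilon_0,
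\end{align*}
where $\epsilon_0$ is sufficiently small depending on $s$. Then \eqref{EL} has a unique global solution with $U\in C([0,\infty);H^s)$ and $\nabla v\in L^2_{\rm loc}([0,\infty);H^s)$. It depends continuously on the data, locally uniformly in time, and
\begin{equation}\label{bound}
\sup_{t\geq0}\|U(t)\|_{H^s}+\|\nabla v\|_{L^2(0,\infty;H^s)}\leq C_0\epsilon_0,
\end{equation}
with $C_0=C_0(s)$. Moreover, there is $u_+\in H^s(\R^3;\mathbb C^3)$ with $u_+\cdot\ee=0$ such that
\begin{equation}\label{scatter}
\|v(t)\|_{H^s}+\big\|(q-i|D|d)(t)-e^{-it|D|}u_+\big\|_{H^s}\to0\quad\text{as }t\to\infty.
\end{equation}
\end{thm}

Since (A) involves no weight, it can be applied at a late time. This removes the smallness of the velocity.

\begin{cor}\label{cor}
Let $s>2$, and let $v^*\in C([0,\infty);H^s)\cap L^2_{\rm loc}([0,\infty);H^{s+1})$ be any global solution of the Navier-Stokes equations. If $U_0$ is sufficiently close to $(v^*(0),0,0)$ in $H^s$, then the solution of \eqref{EL} is global, is bounded in $H^s$, and satisfies \eqref{scatter}.
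\end{cor}

The Navier-Stokes equations and the wave map equation each have a small data theory at $s=1/2$, by Fujita-Kato \cite{FK} and Tao \cite{Tao}. One might therefore expect \eqref{bound} for all $s\geq1/2$. This is false.

\begin{thm}\label{thm2}
Let $0<s<1$. For every $K>1$ there is a smooth solution of \eqref{EL} on an interval $[0,t_0]$, with $t_0<1/K$, such that
\[
0<\|U(0)\|_{H^s}\leq 1/K,\qquad \|U(t_0)\|_{H^s}\geq K\|U(0)\|_{H^s}.
\]
\end{thm}

\begin{remark}
The data of \cite{CW,HJLZ} satisfy (A). The integral in (B) is bounded by a multiple of $\|v_0\|_{L^m}+\|v_0\|_{H^s}$ for any $1\leq m<3/2$. Neither case imposes a condition on the orientation field beyond the Sobolev norm. We do not treat the anisotropic stress of \cite{HJLZ}.
\end{remark}
\begin{remark}
The optimal index is not determined here. At high frequency the velocity behaves like $|D|^{-1}(\nabla d\otimes\nabla d)$, and the resulting system is critical at $s=1$. We expect \eqref{bound} for every $s>1$, but the ranges $1\leq s\leq2$ in (A) and $1\leq s\leq 3/2$ in (B) remain open.
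\end{remark}

There are two main difficulties. First, the heat flow of an $L^2$ function need not be in $L^1_tL^\infty_x$. We treat it by a smoothing estimate for free waves. We then compare each dyadic piece of the orientation field with free waves on a number of time intervals that depends on the frequency, in the spirit of Bahouri-Chemin \cite{BC}.

Second, the Strichartz estimates do not put $\nabla v$ in $L^1_tL^\infty_x$, as the usual energy estimate would require. We expand the quadratic part of $v$ in products of plane waves. Along each light ray, its contribution is a total derivative plus a term that vanishes when the ray is parallel to either plane wave (Lemma \ref{lem:alg}). The derivative is integrated by parts, and the other term is controlled by the energy flux through null planes.

Several ingredients come from earlier work. The null structure of the projected Ericksen stress was identified in two dimensions by X.~Wang \cite{Wang}; see also \cite{HJZ}. The pairing of plane waves with null plane fluxes goes back to Klainerman-Machedon \cite{KM} and Tataru \cite{Tat}, and our weights are planar versions of Alinhac's ghost weight \cite{Al}. The cubic correction in Section 3 is modelled on the renormalization in \cite{Tao}.

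Section 2 reduces Theorem \ref{thm} and Corollary \ref{cor} to a priori estimates and collects linear tools. Section 3 contains the dispersive estimates. Section 4 analyses the velocity gradient, and Section 5 gives the energy estimates. Theorem \ref{thm2} is proved in Section 6.

\section{Preliminaries}
\subsection{Reformulation of the system}
Set
\[
n=d-\ee,\quad \psi=(q,\nabla d),\quad \Gamma=|\nabla d|^2-|q|^2,\quad u=q-i|D|d,\quad w=e^{t\Delta}v_0,
\]
where $D=-i\nabla$. Let $\PP$ be the Leray projector. Repeated indices are summed. The system becomes
\begin{equation}\label{sys}
\begin{gathered}
\partial_tv-\Delta v=-\PP\dv(v\otimes v+\nabla d\otimes\nabla d),\\
D_t\partial_jd=\partial_jq-\partial_jv\cdot\nabla d,\qquad D_tq=\Delta d+\Gamma d.
\end{gathered}
\end{equation}
We have $d\cdot\psi=0$, the energy law
\begin{equation}\label{law}
\|U(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2=\|U_0\|_{L^2}^2,
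\end{equation}
and the half wave equation
\begin{equation}\label{half}
(\partial_t+i|D|)u=-v\cdot\nabla q+i|D|(v\cdot\nabla d)+\Gamma d.
\end{equation}
Let $\mathbf m_j=q\cdot\partial_jd$. Then $D_t\mathbf m_j=\Delta d\cdot\partial_jd+\frac12\partial_j|q|^2-\mathbf m_k\partial_jv^k$, and hence
\begin{equation}\label{mom}
\PP\dv(\nabla d\otimes\nabla d)=\PP(\Delta d\cdot\nabla d)
=\PP\big(\partial_t\mathbf m+\partial_k(v^k\mathbf m)+\mathbf m_k\nabla v^k\big).
\end{equation}

\subsection{Some notations}
The letters $\lambda,\mu,\nu$ denote numbers in $2^{\mathbb Z}$, and $\jb\mu=\max(1,\mu)$. The Littlewood-Paley projection $P_{\leq\mu}$ has a smooth radial symbol, equal to $1$ for $|\xi|\leq\mu$ and to $0$ for $|\xi|\geq2\mu$. We write $P_\mu=P_{\leq\mu}-P_{\leq\mu/2}$, $f_\mu=P_\mu f$, and similarly $f_{\leq\mu}$, $f_{>\mu}$. In $L^aL^b$ the first exponent refers to $t\in[0,T]$. Implicit constants depend on $s$ and never on $T$.

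Let $s_0=2$ in case (A) and $s_0=3/2$ in case (B). Fix
\[
\gamma=\min\Big(\frac{s-s_0}2,\frac1{100}\Big),\quad \delta=\frac\gamma{100},\quad r=\frac{1000}\gamma,\quad \frac1p+\frac1r=\frac12,\quad s_1=s-1-\frac\gamma4,
\]
and put
\[
N_\mu=\jb\mu^{2s_0-2+\gamma},\qquad b_\mu=\epsilon\min(\mu^{1/2},\mu^{-\gamma}),
\]
where $\epsilon$ is the bootstrap parameter below. Note that $N_\mu\geq\mu$. We use the spaces
\begin{gather*}
\cS=L^pL^r,\qquad \cZ=L^rL^p\cap L^\infty L^2,\\
\cA=L^{p/2}L^{r/2}+L^1L^\infty,\qquad \cN=L^{r'}L^{p'}+L^1L^2.
\end{gather*}
By H\"older's inequality,
\begin{equation}\label{holder}
\cS\cdot\cS\subset\cA,\quad \cS\cdot\cZ\subset L^2L^2,\quad \cA\cdot\cZ\subset\cN,\quad \cS\cdot L^2L^2\subset\cN,\quad \cN\cdot\cZ\subset L^1L^1.
\end{equation}
For such a space $\cX$ and $\sigma>0$, let $\|f\|_{\cX^\sigma}=\|f\|_\cX+\sup_{\mu>1}\mu^\sigma\|f_\mu\|_\cX$. If $\cX_1\cdot\cX_2$ and $\cX_3\cdot\cX_4$ embed in $\cX$, the usual frequency decomposition gives
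\begin{equation}\label{prod}
\|fg\|_{\cX^\sigma}\lesssim\|f\|_{\cX_1}\|g\|_{\cX_2^\sigma}+\|f_{>1}\|_{\cX_3^\sigma}\|g\|_{\cX_4}.
\end{equation}
We use \eqref{holder}, \eqref{prod} and the analogue of \eqref{prod} in $H^s$ without further comment.

\subsection{Ansatz for the method of continuity}
Call a solution smooth if $U\in C([0,T];H^k)$ for all $k$. By \cite[Theorem 1.1]{JL}, data in $H^k$, with integer $k\geq3$, give a unique solution with $U\in L^\infty H^k$ and $\nabla v\in L^2H^k$, for a time depending only on $\|U_0\|_{H^k}$. Moser's inequalities applied to \eqref{sys} give
\[
\frac{\mathrm d}{\mathrm dt}\|U\|_{H^k}^2\leq C_k\big(1+\|\nabla v\|_{L^\infty}+\|U\|_{L^\infty}^2\big)\|U\|_{H^k}^2.
\]
Since $s>3/2$, a smooth solution continues as long as $\|U\|_{L^\infty H^s}+\|\nabla v\|_{L^2H^s}$ is finite.

Consider a smooth solution on $[0,T]$ satisfying
\begin{equation}\label{ansatz}
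\|U\|_{L^\infty H^s}+\|\nabla v\|_{L^2H^s}\leq\epsilon,\qquad
\|\psi_\mu\|_\cS\leq\epsilon(\mu^2N_\mu)^{1/p}\jb\mu^{-s}\quad\text{for all }\mu.
\end{equation}
In case (B) assume also $\|w\|_{L^1L^\infty}\leq\epsilon$. Sections 3--5 prove the following.

\begin{prop}\label{prop:main}
If $\epsilon$ is sufficiently small, then
\begin{equation}\label{imp1}
\|\psi_\mu\|_\cS\lesssim(\|U\|_{L^\infty H^s}+\epsilon^2)(\mu^2N_\mu)^{1/p}\jb\mu^{-s}.
\end{equation}
Moreover, for $\lambda\geq1$ there are numbers $c_\lambda\gtrsim\|U_\lambda\|_{L^\infty L^2}+\|\nabla v_\lambda\|_{L^2L^2}$, with $\sum\lambda^{2s}c_\lambda^2<\infty$, such that
\begin{equation}\label{imp2}
c_\lambda^2\lesssim\|P_\lambda U_0\|_{L^2}^2+\epsilon\tilde c_\lambda^2+\epsilon^3\lambda^{-2s-\delta},
\qquad \tilde c_\lambda=\sum_{\max(1,\lambda/8)\leq\lambda'\leq8\lambda}c_{\lambda'}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
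First let the data be smooth. Multiply \eqref{imp2} by $\lambda^{2s}$, sum, and use \eqref{law} for the low frequencies. Together with \eqref{imp1}, this gives \eqref{ansatz} with $C(\epsilon_0+\epsilon^{3/2})$ in place of $\epsilon$. Take $\epsilon=C_0\epsilon_0$, with $C_0$ large and $\epsilon_0$ small. The best constant in \eqref{ansatz} is continuous in $T$. Hence the solution is global and \eqref{ansatz} holds for all $T$.

We may also sum \eqref{imp2} against $\lambda^{2s}\min(1,\lambda/\lambda_1)^{\delta/2}$. This gives
\begin{equation}\label{tail}
\sup_{t\geq0}\|P_{>\lambda_1}U(t)\|_{H^s}\to0\quad\text{as }\lambda_1\to\infty,
\end{equation}
uniformly for data in a precompact subset of $H^s$.

For two solutions in the class of the theorem, the $L^2$ estimate for \eqref{sys} reads
\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}\|U-\tilde U\|_{L^2}^2+\|\nabla(v-\tilde v)\|_{L^2}^2\leq C(1+\|\nabla v\|_{L^\infty})\|U-\tilde U\|_{L^2}^2,
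\end{equation}
with $C$ depending on their $H^s$ norms. Here $(v-\tilde v)\cdot\nabla\tilde\psi$ and $(d-\tilde d)\Gamma$ are estimated in $L^6\cdot L^3$. Approximate general data by mollifying, normalizing $d_0$, and projecting $q_0$ onto the tangent plane. By \eqref{tail} and \eqref{diff}, the corresponding solutions converge in $C([0,T];H^s)$ for every $T$. This proves existence and \eqref{bound}. The same two estimates give uniqueness and continuous dependence.

For scattering we use Lemma \ref{lem:nf} and Proposition \ref{prop:flat} below, whose bounds pass to the limit. The function $\|(n,\psi)(t)\|_{L^\infty}$ lies in $L^p(0,\infty)$ by \eqref{S2}. It is uniformly continuous by \eqref{sys} and \eqref{bound}, so it tends to zero. Thus the function $y$ of Lemma \ref{lem:nf}, which is orthogonal to $\ee$, satisfies $\|u(t)-y(t)\|_{H^s}\to0$. By Proposition \ref{prop:flat}, each $e^{it|D|}P_{\leq\lambda}y(t)$ has finite $4/3$-variation in $L^2$, so it converges. With \eqref{tail}, this proves the assertion about $u$.

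Similarly, each $\|v_\nu(t)\|_{L^2}$ is square integrable and uniformly continuous, so it tends to zero. Duhamel's formula and Bernstein's inequality give
\begin{equation}\label{lowv}
\|v_{\leq\nu}(t)\|_{L^2}\lesssim\|P_{\leq\nu}v_0\|_{L^2}+\nu^{1/2}\|U_0\|_{L^2}^2.
\end{equation}
Hence $v(t)\to0$ in $H^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{law} and \eqref{lowv} for $v^*$, we have $\liminf_{t\to\infty}\|v^*(t)\|_{H^1}=0$. Parabolic smoothing then gives a time $T$ with $\|v^*(T)\|_{H^s}\leq\epsilon_0/2$. For a smooth solution of \eqref{EL}, put $\mathcal E=\|v-v^*\|_{H^s}^2+\|\psi\|_{H^s}^2$. The algebra property and the commutator bound $|(v\cdot\nabla\psi,\psi)_{H^s}|\lesssim\|\nabla v\|_{H^s}\|\psi\|_{H^s}^2$ give
\[
\mathcal E'+\|\nabla(v-v^*)\|_{H^s}^2\lesssim(1+\|v^*\|_{H^{s+1}}^2)\mathcal E\qquad\text{while }\mathcal E\leq1.
\]
If $\mathcal E(0)$ is small, the solution therefore reaches time $T$ and satisfies (A) there. General data follow by approximation and \eqref{diff}.
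\end{proof}

\subsection{Preliminary linear estimates}
For $2<m\leq\infty$ and $1/m+1/\tilde m=1/2$, the Strichartz estimate \cite[Chapter 8]{BCD} is
\begin{equation}\label{str}
\|e^{-it|D|}P_{\leq\mu}f\|_{L^mL^{\tilde m}}\lesssim\mu^{2/m}\|f\|_{L^2}.
\end{equation}
Let $\alpha\lesssim\beta\lesssim1$. Suppose that, on the support of $\hat f$, the modulus $|\xi|\sim\mu$ lies in an interval of length $\beta\mu$ and $\xi/|\xi|$ lies in a cap of diameter $\alpha$. Then, as in \cite{KT},
\begin{equation}\label{box}
\|e^{-it|D|}f\|_{L^mL^\infty}\lesssim\beta^{1/2}\alpha^{1-2/m}\mu^{3/2-1/m}\|f\|_{L^2}.
\end{equation}
Indeed, for $\mu=1$ the support lies in a $\beta\times\alpha\times\alpha$ box. Stationary phase in the two transverse variables bounds the corresponding kernel by $\beta\min(\alpha^2,|t|^{-1})$. The $TT^*$ argument and Young's inequality give \eqref{box}.

For a continuous function $y:I\to L^2$, let
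\[
\|y\|_{\cV(I)}=\sup_I\|y\|_{L^2}+\sup_{t_0<t_1<\cdots}\Big(\sum_j\big\|e^{it_{j+1}|D|}y(t_{j+1})-e^{it_j|D|}y(t_j)\big\|_{L^2}^{4/3}\Big)^{3/4}.
\]
We recall the embedding $V^{4/3}\subset U^2$ of \cite{KoT,HHK}. It says that $y$ is a linear combination of atoms, with coefficients of $\ell^1$ norm $\lesssim\|y\|_{\cV(I)}$. An atom is a function $\sum_j1_{I_j}e^{-it|D|}f_j$, with disjoint intervals $I_j$ and $\sum\|f_j\|_{L^2}^2\leq1$. This gives the following \emph{transference principle}. If $|\cdot|_t$ are continuous seminorms on $L^2$, $m\geq2$, and $\||e^{-it|D|}f|_t\|_{L^m(I)}\leq M\|f\|_{L^2}$ for all $f$, then $\||y(t)|_t\|_{L^m(I)}\lesssim M\|y\|_{\cV(I)}$.

The next lemma replaces the condition $w\in L^1L^\infty$ in case (A).

\begin{lem}\label{lem:heat}
There is an absolutely continuous measure $\varpi$ on $[0,\infty)$, of mass $\lesssim\|v_0\|_{L^2}^2$, such that for every interval $I$ and every $\mu\geq1$,
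\[
\int_I\int|w|\,|e^{-it|D|}P_{\leq\mu}f|^2\rmd x\rmd t\lesssim\mu^{\gamma/4}\varpi(I)^{1/2}\|f\|_{L^2}^2.
\]
\end{lem}
\begin{proof}
Let $\|f\|_{L^2}=1$ and $z=e^{-it|D|}P_{\leq\mu}f$. For dyadic $\tau$ put
\[
I_\tau=[\tau,2\tau),\qquad W_{\nu,\tau}(x)=\sup_{t\in I_\tau}|w_\nu(t,x)|\big/\|P_\nu v_0\|_{L^2}.
\]
On $I_\tau$, the heat kernel at frequency $\nu$ is $O(e^{-c\nu^2\tau}\nu^3(1+\nu|x|)^{-10})$. Writing $x=(x_j,x')$, we deduce
\[
\|W_{\nu,\tau}\|_{L^2}\lesssim1,\qquad \|W_{\nu,\tau}\|_{L^2_{x_j}L^\infty_{x'}}\lesssim\tau^{-1/2}\chi(\nu^2\tau),\qquad \chi(\ell)=\ell^{1/2}e^{-c\ell}.
\]
Split $f$ into six pieces, each with $\pm\xi_j\geq|\xi|/2$ on its Fourier support. For such a piece, $\int_J\int|z|^2\rmd x'\rmd t$ is bounded uniformly in $x_j$ by Plancherel's theorem. Its integral in $x_j$ is at most $|J|$, so its $L^2_{x_j}$ norm is $O(|J|^{1/2})$. Thus
\begin{equation}\label{diag}
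\int_J\int W_{\nu,\tau}|z|^2\lesssim\chi(\nu^2\tau)(|J|/\tau)^{1/2}\qquad(J\subset I_\tau).
\end{equation}

Now fix $\ell=\nu^2\tau$, and let $A_\tau f=1_{I_\tau}W_{\nu,\tau}^{1/2}z$. By \eqref{diag}, $\|A_\tau\|^2\lesssim\chi(\ell)$. For $\tau\geq4\tau'$, consider the operator
\[
g\mapsto1_{I_\tau}(t)\int_{I_{\tau'}}e^{-i(t-t')|D|}P_{\leq\mu}^2g(t')\rmd t'.
\]
Its norm on $L^2_xL^2_t$ is at most $(\tau\tau')^{1/2}$. The wave kernel at frequency $\mu'$ and time $t\sim\tau$ is $O(\mu'^2\tau^{-1}(1+\mu'|t-|x||)^{-2})$. Integrating in $t$ and summing over $\mu'\lesssim\mu$, we see that the norm from $L^1_xL^2_t$ to $L^\infty_xL^2_t$ is $O(\mu/\tau)$. As in the Stein-Tomas argument, we interpolate to $L^{4/3}_xL^2_t\to L^4_xL^2_t$ and obtain $\|A_\tau A_{\tau'}^*\|\lesssim\mu^{1/2}(\tau'/\tau)^{1/4}$. Schur's test gives
\begin{equation}\label{offdiag}
\sum_{\nu^2\tau=\ell}\int_{I_\tau}\int W_{\nu,\tau}|z|^2\lesssim\sum_{k\geq0}\min\big(\chi(\ell),\mu^{1/2}2^{-k/4}\big)\lesssim\mu^{\gamma/4}\chi(\ell)^{1/2}.
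\end{equation}

Define
\[
\mathrm d\varpi=\sum_{\nu,\tau}\chi(\nu^2\tau)^{1/2}\|P_\nu v_0\|_{L^2}^2\,\tau^{-1}1_{I_\tau}\rmd t.
\]
For $J\subset I\cap I_\tau$ we have $\|P_\nu v_0\|_{L^2}(|J|/\tau)^{1/2}\leq\chi(\nu^2\tau)^{-1/4}\varpi(I)^{1/2}$. Use \eqref{offdiag} for the $I_\tau$ contained in $I$, and \eqref{diag} for the remaining pieces of $I$, of which there are at most two. The lemma follows because $\chi^{1/4}$ is summable over dyadic $\ell$.
\end{proof}

\section{Dispersive estimates for the orientation field}
We assume \eqref{ansatz} until the end of Section 5. By interpolation,
\[
\|\psi_\mu\|_{L^mL^{\tilde m}}\lesssim\epsilon(\mu^2N_\mu)^{1/m}\jb\mu^{-s}\qquad(p\leq m\leq\infty).
\]
With Bernstein's inequality, this gives for the same $m$ and for $\nu\leq1$
\begin{gather}
\|\psi_\mu\|_{\cS\cap L^pL^\infty}\lesssim b_\mu,\qquad \|\psi\|_{\cZ^{s-5/r}}\lesssim\epsilon,\qquad \|\Gamma\|_{\cA\cap(L^2L^2)^{s-5/r}}\lesssim\epsilon^2,\label{S1}\\
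\|(n,\psi)\|_{(L^mL^\infty)^\gamma}+\|\psi\|_{(L^4L^4)^{s_1}}+\|n\|_{(L^4L^\infty)^{s_1}}\lesssim\epsilon,\label{S2}\\
\|n_\nu\|_{L^mL^\infty}\lesssim\epsilon\nu^{1/2-1/m},\qquad \|n_\nu\|_{L^mL^{\tilde m}}+\|n_{>\nu}\|_{L^mL^{\tilde m}}\lesssim\epsilon\nu^{2/m-1}.\label{S3}
\end{gather}

\subsection{A cubic correction}
The low frequencies of $n$ are not controlled in $\cS$, so we first remove their worst contribution to $\Gamma d$. A prime on a vector denotes its projection onto $\ee^\perp$. Define
\begin{gather*}
\varphi=n'+\frac12\sum_{\nu\leq1}n'_\nu|n_{>\nu}|^2,\qquad
\dot\varphi=q'+\frac12\sum_{\nu\leq1}\big(q'_\nu|n_{>\nu}|^2+2n'_\nu\,(n_{>\nu}\cdot q_{>\nu})\big),\\
y=\dot\varphi-i|D|\varphi,\qquad \partial\varphi=(\dot\varphi,\nabla\varphi),\qquad \psi^\circ=\psi-\partial\varphi.
\end{gather*}

\begin{lem}\label{lem:nf}
We have
\begin{equation}\label{err}
\|\psi^\circ(t)\|_{H^s}\lesssim\epsilon\|(n,\psi)(t)\|_{L^\infty},\qquad \|\psi^\circ\|_{(L^{p'}L^\infty)^\gamma}\lesssim\epsilon^2,
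\end{equation}
and
\begin{equation}\label{yeq}
(\partial_t+i|D|)y=-\partial_j(v^jq')+i|D|(v\cdot\nabla n')+O_{\cN^{s_1}}(\epsilon^2).
\end{equation}
\end{lem}
\begin{proof}
Since $\psi\cdot\ee=-n\cdot\psi$, the function $\psi^\circ$ consists of a term $n\psi$ and of sums over $\nu\leq1$ of terms $\psi_\nu n_{>\nu}n_{>\nu}$ and $n_\nu n_{>\nu}\psi_{>\nu}$. At each time,
\[
\|\psi_\nu\|_{L^\infty}\lesssim\epsilon\nu^{3/2},\qquad \|n_\nu\|_{L^\infty}\lesssim\epsilon\nu^{1/2},\qquad \|n_{>\nu}\|_{H^s}\lesssim\epsilon\nu^{-1}.
\]
This proves the first bound in \eqref{err}. For the second, put the factor of frequency $\nu$, if there is one, in $L^\infty L^\infty$. Apply \eqref{S2} with $m=2p'$ to the other two.

Let $f_0=\partial_tn-q=-v\cdot\nabla n$ and $f_1=\partial_tq-\Delta n=-v\cdot\nabla q+\Gamma d$. Since $\|v\|_{L^2L^\infty}\lesssim\epsilon$, we have
\[
\|f_0\|_{L^2H^s}+\|f_1\|_{(L^2L^2)^{s_1}}\lesssim\epsilon^2.
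\]
Write $Q_0(a,b)=\nabla a\cdot\nabla b-\dot a\dot b$, where a dot replaces $n$ by $q$. Thus $\Gamma=Q_0(n^i,n^i)$. The Leibniz rule gives
\[
\partial_t\varphi-\dot\varphi=-v\cdot\nabla n'+H_0,\qquad \partial_t\dot\varphi-\Delta\varphi=-v\cdot\nabla q'+H_1+H_2,
\]
where $H_0,H_2$ collect the remaining terms that contain $f_0$ or $f_1$, and
\[
H_1=n'_{>1}\Gamma+\sum_{\nu\leq1}\Big(n'_\nu Q_0(n^i_{\leq\nu},n^i+n^i_{>\nu})-2n^i_{>\nu}Q_0(n'_\nu,n^i_{>\nu})\Big).
\]
The first term of $H_1$ is $O(\epsilon^3)$ in $\cN^{s_1}$. In each summand, put the undifferentiated factor and the differentiated factor of frequency $\lesssim\nu$ in $\cS$, and the last factor in $\cZ^{s_1}$. By \eqref{S1} and \eqref{S3}, the result is $O(\epsilon^3\nu^{1/2-2/r})$, which is summable.

Both $\nabla H_0$ and $H_2$ are sums over $\nu\leq1$ of products $n\,n\,f$, with $f\in\{\nabla f_0,f_1\}$, and $n\,\psi\,f_0$. In each product one factor carries $P_\nu$ and the others carry $P_{>\nu}$. We estimate them in $(L^1L^2)^{s_1}$, using \eqref{S2} and the exponents
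\[
L^4L^\infty\cdot L^4L^\infty\cdot L^2L^2\qquad\text{and}\qquad L^4L^\infty\cdot L^4L^4\cdot L^2L^4.
\]
If $P_\nu$ falls on $n$, $\psi$ or $f_0$, we gain $\nu^{1/4}$, $\nu^{1/2}$ or $\nu^{3/4}$ respectively. If it falls on $f$, we use $L^4L^4\cdot L^4L^4\cdot L^2L^\infty$ instead and gain $\nu^{-1}\nu^{3/2}$. All sums converge, and \eqref{yeq} follows.
\end{proof}

\subsection{Splitting the velocity}
Write $\varphi_{,0}=\dot\varphi$ and $\varphi_{,l}=\partial_l\varphi$. In space-time convolutions, functions are extended by zero to $t<0$.

\begin{lem}\label{lem:v}
We have $v=w+V+Y$, where
\begin{equation}\label{V}
V=\sum_\nu\sum_{l=0}^3K^l_\nu*P_\nu\PP(\varphi_{,l}\cdot\nabla\varphi).
\end{equation}
Each $K_\nu^l$ is a multiple of the Dirac mass at the origin plus an integrable function supported in $t\geq0$, and has total mass $\lesssim\jb\nu^{-1}$. Moreover,
\begin{gather}
\|\nabla w\|_{L^1L^\infty}+\|\nabla Y\|_{L^1L^\infty}+\|v-w\|_\cA\lesssim\epsilon,\label{v1}\\
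\|\nabla v\|_{\cA^\gamma}+\|\nabla v\|_{L^1L^\infty+L^{p/2}L^\infty}+\|v\|_{L^{7/5}L^\infty}\lesssim\epsilon.\label{v2}
\end{gather}
\end{lem}
\begin{proof}
Let $\mathcal Hf=\int_0^te^{(t-t')\Delta}f(t')\rmd t'$. At frequency $\nu$ its kernel has mass $O(\nu^{-2})$. For $\nu>1$ we use Duhamel's formula for \eqref{sys}. For $\nu\leq1$ we first insert \eqref{mom}, and use
\[
\mathcal H\partial_t\mathbf m=(1+\Delta\mathcal H)\mathbf m-e^{t\Delta}\mathbf m(0).
\]
Accordingly, set
\[
V=-(1+\Delta\mathcal H)P_{\leq1}\PP(\dot\varphi\cdot\nabla\varphi)-\mathcal HP_{>1}\partial_l\PP(\partial_l\varphi\cdot\nabla\varphi).
\]
This has the form \eqref{V}. By \eqref{S1} and \eqref{err}, $\|\partial\varphi\|_{(\cS\cap L^pL^\infty)^\gamma}\lesssim\epsilon$. Hence $V$ is $O(\epsilon^2)$ in $(L^{p/2}L^{r/2}\cap L^{p/2}L^\infty)^{1+\gamma}$. For the first term of $V$, this uses maximal regularity of the heat equation in $L^{p/2}L^{r/2}$ and Bernstein's inequality.

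We claim that $\|Y\|_{(L^1L^\infty)^{1+\gamma}}\lesssim\epsilon^2$. By \eqref{err}, the difference $\Xi=\psi\otimes\psi-\partial\varphi\otimes\partial\varphi$ is $O(\epsilon^3)$ in $L^1L^r\cap(L^1L^\infty)^\gamma$. Also $v\otimes v$ is $O(\epsilon^2)$ in $(L^1L^\infty)^\gamma$. This handles $\nu>1$. A frequency $\nu\leq1$ contributes to $\|Y\|_{L^1L^\infty}$ at most a constant times
\begin{multline*}
\nu\|\mathbf m(0)\|_{L^1}+\nu^{3/r}\|\Xi\|_{L^1L^r}+\nu\|\mathbf m\otimes\nabla v\|_{L^1L^1}\\
+\nu\|v\otimes\mathbf m\|_{L^1L^{3/2}}+\nu^{1/2}\|P_\nu(v\otimes v)\|_{L^1L^2}.
\end{multline*}
The first four terms sum to $O(\epsilon^2)$, since $\|\mathbf m\|_{L^2L^2}\lesssim\epsilon^2$ and $\|v\|_{L^2L^6}\lesssim\epsilon$. So does the last, by the product law $\dot H^1\cdot\dot H^1\subset\dot B^{1/2}_{2,1}$; see \cite[Chapter 2]{BCD}. This proves the claim.

Finally, $\|\nabla w_\nu\|_{L^1L^\infty}\lesssim\nu^{1/2}\|P_\nu v_0\|_{L^2}$ and $\|w(t)\|_{L^\infty}\lesssim\epsilon(1+t)^{-3/4}$. These bounds and $\|v\|_{L^\infty L^\infty}\lesssim\epsilon$ give \eqref{v1} and \eqref{v2}.
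\end{proof}

\subsection{Comparison with free waves}
\begin{prop}\label{prop:flat}
For each $\mu$, the interval $[0,T]$ is a union of $O(N_\mu)$ intervals $I$ with disjoint interiors, on which
\begin{equation}\label{flat}
\|y_\mu\|_{\cV(I)}\lesssim(\|U\|_{L^\infty H^s}+\epsilon^2)\jb\mu^{-s}.
\end{equation}
The same holds for $y_{\leq2}$ with $\mu=1$. Moreover, $(\partial_t+i|D|)y_\mu=F^1_\mu+F^2_\mu$, where
\begin{equation}\label{force}
\|F^1_\mu\|_{L^1L^2+L^{r'}L^2}\lesssim\epsilon^2\jb\mu^{1-s+\gamma/2},\qquad \|F^2_\mu\|_{L^{7/5}L^2}\lesssim\epsilon^2\jb\mu^{1-s},
\end{equation}
and $F_\mu^2=0$ in case {\rm(B)}.
\end{prop}
\begin{proof}
It suffices to treat $z=y_\mu$ for $\mu\geq2$, and $z=y_{\leq2}$ with $\mu=1$. By \eqref{v1}, \eqref{S1} and $\|\nabla(v-w)\|_{L^2H^s}\lesssim\epsilon$, the product $(v-w)\psi$ is $O(\epsilon^2)$ in $\cN^{s_1+1}$. So we may replace $v$ by $w$ in \eqref{yeq}. In case (B) the same estimate applies to $w\psi$.

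In case (A), $\|w\psi^\circ\|_{L^1H^s}\lesssim\epsilon^2$ by \eqref{err}, since $w\in L^{p'}L^\infty$ and $w_{>1}\in L^{p'}H^s$. Thus $(q',\nabla n')$ may be replaced by $\partial\varphi$. The commutators $[P_\mu,w\cdot\nabla]\dot\varphi$ and $[|D|P_\mu,w\cdot\nabla]\varphi$ are $O(\epsilon^2\mu^{-s})$ in $L^1L^2$, because $\|\nabla w\|_{L^1L^\infty}+\|w_{>1}\|_{L^1H^{s+1}}\lesssim\epsilon$. The same holds for $P_{\leq2}$, by Calder\'on's estimate $\|[|D|,a]\|_{L^2\to L^2}\lesssim\|\nabla a\|_{L^\infty}$. Therefore
\begin{equation}\label{zeq}
(\partial_t+i|D|)z=P_{\leq4\mu}(F-w\cdot\nabla z),\qquad \|F\|_\cN\lesssim\epsilon^2\mu^{-s_1},
\end{equation}
and the term with $w$ is absent in case (B). Bernstein's inequality gives \eqref{force}.

Choose $O(N_\mu)$ intervals $I$ on which $\|1_IF\|_\cN\lesssim N_\mu^{-1/r'}\|F\|_\cN$ and, in case (A), $\varpi(I)\lesssim\epsilon^2/N_\mu$. Since $r'\leq4/3$, the dual of \eqref{str} bounds the contribution of $F$ to the variation on $I$ by
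\[
C\mu^{2/r}N_\mu^{-1/r'}\epsilon^2\mu^{-s_1}\lesssim\epsilon^2\mu^{-s}.
\]
For $J\subset I$ let $M(J)=\int_J\int|w||\nabla z|^2$. By duality and Lemma \ref{lem:heat},
\[
\Big\|\int_Je^{it|D|}P_{\leq4\mu}(w\cdot\nabla z)\rmd t\Big\|_{L^2}\lesssim\mu^{\gamma/8}\varpi(J)^{1/4}M(J)^{1/2}.
\]
For disjoint $J$ we have $\sum\varpi(J)^{1/3}M(J)^{2/3}\leq\varpi(I)^{1/3}M(I)^{2/3}$. By Lemma \ref{lem:heat} and transference, $M(I)\lesssim\mu^{2+\gamma/4}\varpi(I)^{1/2}\|z\|_{\cV(I)}^2$. So the term with $w$ contributes at most
\[
C\mu^{1+\gamma/4}\varpi(I)^{1/2}\|z\|_{\cV(I)}\lesssim\epsilon\|z\|_{\cV(I)},
\]
which is absorbed. Finally, $\sup_I\|z\|_{L^2}$ is estimated by \eqref{err}.
\end{proof}

Transference and \eqref{str} now give \eqref{imp1} for $\partial\varphi$. It also holds for $\psi^\circ$, by Bernstein's inequality and $\|\psi^\circ\|_{L^pH^s}\lesssim\epsilon^2$. This proves \eqref{imp1}.

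\section{Structure of the velocity gradient}
Throughout this section $\Lambda\geq1$ is a fixed dyadic number, and all constants are independent of it.

\subsection{Plane waves and null fluxes}
Let $\theta(\xi)=\xi/|\xi|$ and $\theta_0=1$. For $\omega\in\Sp$ put
\[
G_\omega z=(\theta(D)-\omega)z.
\]
A \emph{weight} is a function $\rho\geq0$ on $\R$ with $\|\rho\|_{L^1}\leq1$ and $\|\rho'\|_{L^\infty}\leq\Lambda^2$. In particular $\|\rho\|_{L^\infty}\leq\Lambda$. Define $[z]$ as the infimum of the numbers $M$ for which there is $g(t,\omega)\geq0$, with $\|g\|_{L^1_tL^{5/2}_\omega}\leq M^2$, such that
\begin{equation}\label{flux}
\int_I\int\rho(x\cdot\omega-t)|G_\omega z|^2\rmd x\rmd t\leq M^2+\|\rho\|_{L^\infty}\int_Ig(t,\omega)\rmd t
\end{equation}
for all weights $\rho$, all $\omega$ and all intervals $I\subset[0,T]$. The function $g$ allows for transported waves moving slightly faster than the planes.

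Clearly $[z]^2\lesssim T\Lambda\|z\|_{L^\infty L^2}^2$. Doubling $\Lambda$ changes $[z]$ by at most a fixed factor. Since weights can be translated, $[K*_xz]\leq\|K\|_{L^1}[z]$.

The \emph{density} of a function $f$ of frequency $\mu$ is
\[
k(\sigma,\omega)=(2\pi)^{-3}\re\int_0^\infty e^{i\sigma\tau}\hat f(\tau\omega)\tau^2\rmd\tau.
\]
Polar coordinates give $\|k\|_{L^2(\R\times\Sp)}\lesssim\mu\|f\|_{L^2}$ and
\[
\re\theta(D)f(x)=\int_{\Sp}\omega\,k(x\cdot\omega,\omega)\rmd\omega.
\]
The density of $e^{-it|D|}f$ is $k(\sigma-t,\omega)$. In space-time integrals, densities are evaluated at $\sigma=x\cdot\omega$. We shall use
\begin{equation}\label{pw}
\nabla\varphi=-\re\theta(D)y,\qquad \nabla\varphi_{,l}=-\re\theta(D)y_{,l},
\end{equation}
where $y_{,0}=-i|D|y$ and $y_{,l}=\partial_ly$ for $l\geq1$.

\begin{lem}\label{lem:pw}
Let $\mu\leq\Lambda$ and $\alpha,\beta\lesssim1$. Let $\{J\}$ be disjoint intervals of length $\beta\mu$, and $\{\kappa\}$ boundedly overlapping caps of diameter $\lesssim\alpha$. Let $k_J$ be the density of $1_J(|D|)f$, where $f$ is a space-time translate of $y_\mu$ or of $\mu^{-1}P_\mu y_{,l}$, extended by zero. Then
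\[
\sum_{J,\kappa}\Big\|\int_\kappa|k_J|\,|G_\omega z|\rmd\omega\Big\|_{L^2L^2}^2\lesssim b_\mu^2\,(\alpha^2+\beta\alpha^{6/5})\,[z]^2.
\]
\end{lem}
\begin{proof}
First let $f=e^{-it|D|}f_0$ be a free wave of frequency $\mu$, and put $K_J(\omega)=\|k_J(\cdot,\omega)\|_{L^2}$. By Bernstein's inequality on $\R$, the function $|k_J|^2/K_J^2$ is a bounded multiple of a weight, and its maximum is $O(\beta\mu)$. Use Minkowski's inequality, \eqref{flux}, and H\"older's inequality on $\kappa$. On a time interval $I$, the left side is then bounded by a constant times
\[
\mu^2\|f_0\|_{L^2}^2\Big(\alpha^2M^2+\beta\mu\,\alpha^{6/5}\int_I\|g(t)\|_{L^{5/2}}\rmd t\Big).
\]
Transfer this estimate to the translated intervals of Proposition \ref{prop:flat}, and add. The result is $\epsilon^2\mu^2\jb\mu^{-2s}M^2(N_\mu\alpha^2+\mu\beta\alpha^{6/5})$. It remains to note that $\mu\leq N_\mu$ and $\epsilon\mu N_\mu^{1/2}\jb\mu^{-s}\leq b_\mu$.
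\end{proof}

\subsection{An identity for two plane waves}
For distinct $\omega_1,\omega_2\in\Sp$, let $c=\omega_1\cdot\omega_2$ and $\zeta=(\omega_2-\omega_1)/(1-c)$. Define a vector valued bilinear form by
\begin{align*}
\mathbf M(A,B)={}&\frac{\omega_1+\omega_2}2\big[(\omega_1\cdot A)(\zeta\cdot B)+(\omega_2\cdot B)(\zeta\cdot A)\big]\\
&+\frac{\omega_2-\omega_1}2\big[A\cdot B+(1+c)(\zeta\cdot A)(\zeta\cdot B)\big].
\end{align*}
Both $\zeta$ and $\mathbf M$ are $O(|\omega_1-\omega_2|^{-1})$.

\begin{lem}\label{lem:alg}
Let $\Pi=k_1(t,x\cdot\omega_1)k_2(t,x\cdot\omega_2)$ and $\Pi^\circ=k_1^\circ k_2+k_1k_2^\circ$, where $k^\circ=(\partial_t+\partial_\sigma)k$. For every $\theta\in\Sp$,
\begin{multline}\label{alg}
\big[(\theta\cdot\omega_2)\omega_1-(\theta\cdot\omega_1)\omega_2\big]\cdot\nabla\Pi\\
=(1+c)(\theta\cdot\zeta)\big[\Pi^\circ-(\partial_t+\theta\cdot\nabla)\Pi\big]+\mathbf M(\theta-\omega_1,\theta-\omega_2)\cdot\nabla\Pi.
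\end{multline}
\end{lem}
\begin{proof}
Put $\ell_j=1-\theta\cdot\omega_j$, $a=\theta\cdot\zeta$, $A=\theta-\omega_1$ and $B=\theta-\omega_2$. With $k'=\partial_\sigma k$,
\[
\nabla\Pi=\omega_1k_1'k_2+\omega_2k_1k_2',\qquad \Pi^\circ-(\partial_t+\theta\cdot\nabla)\Pi=\ell_1k_1'k_2+\ell_2k_1k_2'.
\]
We have
\begin{gather*}
\omega_1\cdot A=-\ell_1,\quad \omega_2\cdot B=-\ell_2,\quad \zeta\cdot A=a+1,\quad \zeta\cdot B=a-1,\\
A\cdot B=\ell_1+\ell_2-1+c,\qquad \ell_1-\ell_2=(1-c)a.
\end{gather*}
So the coefficient of $k_1'k_2$ on the right of \eqref{alg} is
\[
(1+c)a\ell_1-\tfrac{1+c}2\big[\ell_1(a-1)+\ell_2(a+1)\big]-\tfrac{1-c}2\big[\ell_1+\ell_2-2+(1+c)a^2\big].
\]
This equals $1-\ell_2-c(1-\ell_1)$, which is the coefficient on the left. Both sides of \eqref{alg} change sign when the indices are exchanged, so the coefficients of $k_1k_2'$ agree as well.
\end{proof}

\subsection{Decomposition along light rays}
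\begin{prop}\label{prop:ray}
For each $k\in\{1,2,3\}$ there are real vector fields $W,E,X$ and real functions $R^{ij}$, $0\leq i,j\leq3$, such that for all $\theta\in\Sp$,
\begin{equation}\label{ray}
\theta\cdot\partial_kV=\theta\cdot W+\theta\cdot E+(\partial_t+\theta\cdot\nabla)(\theta\cdot X)+R^{ij}\theta_i\theta_j.
\end{equation}
They satisfy
\begin{gather}
\|W\|_\cA\lesssim\epsilon^2\Lambda^{-\gamma/2},\qquad \sum_{l=0}^2\|\nabla^l(X,R)\|_\cA\lesssim\epsilon^2\Lambda^6,\label{ray1}\\
\|X\|_{L^3W^{1,\infty}\cap L^\infty W^{1,\infty}}+\|E\|_{L^1L^\infty}\lesssim\epsilon^2,\label{ray2}\\
\big\|R^{ij}\,\theta_i(D)z_1\cdot\overline{\theta_j(D)z_2}\big\|_{L^1L^1}\lesssim\epsilon^2[z_1][z_2].\label{ray3}
\end{gather}
\end{prop}
\begin{proof}
\textbf{Construction.} Insert in \eqref{V} the identity
\[
\PP(a\nabla b)_j=\Delta^{-1}\partial_i(\partial_ia\,\partial_jb-\partial_ja\,\partial_ib)
\]
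and the representations \eqref{pw}. Let $k_1$ and $k_2$ be the densities of corresponding components of $P_{\mu_1}y_{,l}$ and $P_{\mu_2}y$.

Take a Whitney decomposition of $\{\omega_1\neq\pm\omega_2\}$ into products $\kappa_1\times\kappa_2$. At the dyadic scale $\alpha\lesssim1$, the caps have diameter $\sim\alpha$, each belongs to $O(1)$ products, and $|\omega_1\wedge\omega_2|\sim\alpha$ on a fixed enlargement of each product. Let $\Omega_\alpha$ be the union of the products of scale $\alpha$. Then $\theta\cdot\partial_kV$ is a sum of the pieces
\begin{equation}\label{piece}
\mathcal T_\nu\iint_{\Omega_\alpha}\big[(\theta\cdot\omega_2)\omega_1-(\theta\cdot\omega_1)\omega_2\big]\cdot\nabla\Pi\rmd\omega_1\mathrm d\omega_2,\qquad \mathcal T_\nu=K_\nu^l*\partial_k\Delta^{-1}P_\nu.
\end{equation}
The kernel of $\mathcal T_\nu$ has mass $\lesssim(\nu\jb\nu)^{-1}$.

Put $\bar\mu=\max(\mu_1,\mu_2)$ and $\beta=\nu/\bar\mu$. The frequencies of $\Pi$ are $\eta=\tau_1\omega_1+\tau_2\omega_2$ with $|\tau_j|\sim\mu_j$. They satisfy $|\eta|\geq|\tau_j||\omega_1\wedge\omega_2|$ and $|\eta|\geq||\tau_1|-|\tau_2||$. Hence only $\alpha\lesssim\beta\lesssim1$ contributes, and $\beta\sim1$ unless $\mu_1\sim\mu_2$. Also, if the range of $|\tau_j|$ is cut into intervals $J$ of length $\beta\mu_j$, each interval interacts with $O(1)$ others.

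Let $\theta\cdot W$ be the sum of the pieces with $\bar\mu>\Lambda$ or $\alpha<\Lambda^{-2}$. Apply \eqref{alg} to the other pieces. Summing over those pieces, set
\begin{align*}
X&=-\sum\mathcal T_\nu\iint_{\Omega_\alpha}(1+c)\zeta\,\Pi,\qquad
E=E_0+\sum\mathcal T_\nu\iint_{\Omega_\alpha}(1+c)\zeta\,\Pi^\circ,\\
R^{ij}\theta_i\tilde\theta_j&=\sum\mathcal T_\nu\dv\iint_{\Omega_\alpha}\mathbf M(\theta-\omega_1,\tilde\theta-\omega_2)\,\Pi\qquad(\theta,\tilde\theta\in\R^3).
\end{align*}
Here $E_0$ is the boundary term that arises when $\partial_t$ is moved through $\mathcal T_\nu$. It is the sum of the spatial convolutions of the kernel of $\mathcal T_\nu$ at time $t>0$ with $\iint_{\Omega_\alpha}(1+c)\zeta\,\Pi|_{t=0}$. This gives \eqref{ray}.

On an enlarged product of caps, the symbols $\alpha^{-1}\omega_1\wedge\omega_2$, $\alpha\zeta$ and $\alpha\mathbf M$ are bounded and smooth at scale $\alpha$. For \eqref{ray1} and \eqref{ray2}, we expand them in rapidly convergent Fourier series. This separates the variables, at the cost of applying bounded Fourier multipliers to the two waves. We then use Cauchy-Schwarz in $\kappa$, or in $(J,\kappa)$. The pieces of $y_\mu$ so obtained obey
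\begin{equation}\label{sq}
\|y_{\mu,\kappa}\|_{L^p_t\ell^2L^r_x}\lesssim b_\mu,\qquad
\|y_{\mu,J,\kappa}\|_{L^m_t\ell^2L^\infty_x}\lesssim\beta^{1/2}\alpha^{1-2/m}b_{\mu,m}\quad(m>2),
\end{equation}
where $b_{\mu,m}=\epsilon\mu^{3/2}(N_\mu/\mu)^{1/m}\jb\mu^{-s}\leq b_\mu$. These bounds follow from \eqref{str}, \eqref{box}, orthogonality, Proposition \ref{prop:flat} and transference. The first wave carries an extra factor $\mu_1\leq\nu/\beta$.

\textbf{Proof of \eqref{ray1}.} The vector field in \eqref{piece} has $\cA$ norm $\lesssim\mu_1\jb\nu^{-1}\alpha\,b_{\mu_1}b_{\mu_2}$. Its sum over $\alpha$ and $\nu$ is $\lesssim\log(2+\bar\mu)b_{\mu_1}b_{\mu_2}$. Thus the pieces with $\bar\mu>\Lambda$ contribute $O(\epsilon^2\Lambda^{-\gamma/2})$. For a given $\alpha$, only $O(\log(2+\alpha^{-1}))$ values of $\nu$ occur. So the pieces with $\bar\mu\leq\Lambda$ and $\alpha<\Lambda^{-2}$ contribute $O(\epsilon^2\Lambda^{-1/2})$.

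A piece of $X$ or $R$ has $\cA$ norm $\lesssim(\alpha\beta)^{-1}b_{\mu_1}b_{\mu_2}$. These norms sum to $O(\epsilon^2\Lambda^4)$, and each derivative costs $O(\Lambda)$.

\textbf{Proof of \eqref{ray2}.} For $m\in\{3,\infty\}$, apply \eqref{sq} with exponent $2m$ to both waves. A piece of $X$ then has $L^mW^{1,\infty}$ norm $\lesssim\alpha^{1-2/m}b_{\mu_1}b_{\mu_2}$. This is summable over $\alpha\lesssim\beta\lesssim1$ and $\mu_1,\mu_2$. The computation with $m=\infty$ also bounds $E_0$ in $L^1L^\infty$.

For the rest of $E$, recall that $k^\circ$ is the density of the forcing term. Let the forcing $F$ fall on the wave of frequency $\mu_1$; the other case is symmetric. Bernstein's inequality gives $\|F_{J,\kappa}\|_{\ell^2L^\infty}\lesssim\beta^{1/2}\alpha\mu_1^{3/2}\|F\|_{L^2}$. So the piece has $L^1L^\infty$ norm at most a constant times
\[
\jb\nu^{-1}\alpha^{1-2/m}\,\mu_1^{3/2}\|F\|_{L^{m'}L^2}\,b_{\mu_2,m}.
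\]
The sum of $\jb\nu^{-1}\alpha^{1-2/m}$ over $\alpha,\nu$ is $O(\jb{\bar\mu}^{-1})$ if $\mu_1\not\sim\mu_2$. It is $O(\jb{\bar\mu}^{2/m-1}\log(2+\bar\mu))$ if $\mu_1\sim\mu_2$.

For $F^1_{\mu_1}$ take $m=\infty$ or $m=r$. By \eqref{force} we obtain $\jb{\bar\mu}^{3/r}b_{\mu_1}b_{\mu_2}$, which is summable. For $F^2_{\mu_1}$ take $m=7/2$. We are then in case (A), so
\[
\mu_1^{3/2}\|F^2_{\mu_1}\|_{L^{7/5}L^2}\lesssim\epsilon^2\min(\mu_1^{3/2},\mu_1^{1/2}),\qquad b_{\mu_2,7/2}\leq\epsilon\min(\mu_2,\mu_2^{-3/14}).
\]
The sum converges again. In particular, for $\mu_1\sim\mu_2\geq1$ the total power is $-\frac37+\frac12-\frac3{14}=-\frac17$.

\textbf{Proof of \eqref{ray3}.} The kernel of $\mathcal T_\nu\dv$ has mass $\lesssim\jb\nu^{-1}$. A piece of the expression in \eqref{ray3} is the integral in $(t',x')$, against this kernel, of
\[
\sum_{J_1,J_2}\iint_{\Omega_\alpha}\mathbf M\big(G_{\omega_1}z_1,\overline{G_{\omega_2}z_2}\big)(t,x)\;(k_{1,J_1}k_{2,J_2})(t-t',x-x')\rmd\omega_1\mathrm d\omega_2,
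\]
where only interacting intervals are kept. Use $|\mathbf M|\lesssim\alpha^{-1}$, Cauchy-Schwarz and Lemma \ref{lem:pw}. The $L^1L^1$ norm of the piece is
\[
\lesssim\mu_1\jb\nu^{-1}(\alpha+\beta\alpha^{1/5})\,b_{\mu_1}b_{\mu_2}[z_1][z_2].
\]
Summing the coefficient over $\alpha\lesssim\beta$ gives $O(\nu/\jb\nu)$. Summing over $\nu\lesssim\bar\mu$ then gives $O(\log(2+\bar\mu))$, and the sum over $\mu_1,\mu_2$ converges.
\end{proof}

\section{The energy estimates}
We now prove \eqref{imp2}. For $\lambda\geq1$, let $\Lambda$ be the largest dyadic number not exceeding $\lambda^{1/20}$. Using this $\Lambda$ in \eqref{flux}, define
\[
c_\lambda=\|u_\lambda\|_{L^\infty L^2}+[u_\lambda]+\|v_\lambda\|_{L^\infty L^2}+\|\nabla v_\lambda\|_{L^2L^2}.
\]
Since the solution is smooth, $\sum\lambda^{2s}c_\lambda^2<\infty$. A quantity is \emph{negligible} if it is $O(\epsilon^3\lambda^{-2s-\delta})$. Our choice of parameters ensures that $\Lambda^{-\gamma/2}\lambda^{10/r}\lesssim\lambda^{-\delta}$. We fix a large absolute constant $\lambda_0$.

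A \emph{symbol} is a smooth function $a$ supported in $1/4\leq|\xi|\leq4$, and we write $z_a=a(D/\lambda)u$. Only bounded linear combinations of finitely many symbols will occur. We have $\|z_a\|_\cZ\lesssim\epsilon\lambda^{-s+5/r}$. For $\lambda>\lambda_0$ we also have $\|z_a\|_{L^\infty L^2}+[z_a]\lesssim\tilde c_\lambda$.

Suppose that a coefficient $C$ satisfies $\|\nabla C\|_\cA\lesssim\epsilon\Lambda^{10}$. Taylor's formula in the convolution integral gives
\begin{equation}\label{move}
\|[b(D/\lambda),C]z_a\|_\cN\lesssim\lambda^{-1}\|\nabla C\|_\cA\|z_a\|_\cZ\lesssim\epsilon^2\lambda^{-s-1/2+5/r}.
\end{equation}
Thus, in $\iint Cz_a\cdot\bar z_b$ or $\iint Cz_a\cdot z_b$, a symbol can be moved from one factor to the other with negligible error. If $\|\nabla^2C\|_\cA\lesssim\epsilon\Lambda^{10}$, the expansion to second order shows likewise that $i[|D|,C]z_a$ may be replaced by $\partial_jC\,z_{\theta_ja}$ when it is integrated against $\bar z_b$.

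\subsection{The frequency localized equation}
Let $\cL=D_t+i|D|$.

\begin{lem}\label{lem:para}
For every symbol $a$ there are symbols $a_k,a_{jk}$ such that
\begin{equation}\label{para}
\cL z_a=\partial_kv^j\,z_{\theta_ja_k}+\partial_kv^j\,\bar z_{a_{jk}}+\tilde v\cdot\nabla d_{\leq\Lambda}+\mathcal R,\qquad \tilde v=i|D|a(D/\lambda)v,
\end{equation}
where $\mathcal R\cdot z_b$ and $\mathcal R\cdot\bar z_b$ are negligible in $L^1L^1$. In particular,
\begin{equation}\label{crude}
\|\cL z_a\cdot z_b\|_{L^1L^1}+\|\cL z_a\cdot\bar z_b\|_{L^1L^1}\lesssim\epsilon^3\lambda^{-2s+10/r}.
\end{equation}
\end{lem}
\begin{proof}
Apply $a(D/\lambda)$ to \eqref{half}. Any term that is $O(\epsilon^2\Lambda^{-\gamma/2}\lambda^{-s+5/r})$ in $\cN$ may be put in $\mathcal R$. Write $v=v^{lo}+v^{hi}$ and $d=d^{lo}+d^{hi}$, with $v^{hi}=v_{>\lambda/32}$ and $d^{hi}=n_{>\lambda/32}$.

For the multipliers $M(\xi)=a(\xi/\lambda)$ and $M(\xi)=|\xi|a(\xi/\lambda)$, Taylor's formula gives
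\[
[M(D),v^{lo}\cdot\nabla]=\partial_kv^{lo,j}\,(\xi_j\partial_kM)(D)+\text{remainder}.
\]
Apply these to $q$ and $d$ respectively. The remainders have $\cN$ norm $\lesssim\lambda^{-1}\|\nabla^2v^{lo}\|_\cA\,\epsilon\lambda^{-s+5/r}$, and $\|\nabla^2v^{lo}\|_\cA\lesssim\epsilon\lambda^{1-\gamma}$ by \eqref{v2}. By \eqref{v2} again, $v^{lo}$ may be replaced by $v$ in the main terms and in $v^{lo}\cdot\nabla z_a$. Since $q=\re u$ and $|D|d=-\im u$, we obtain the first two terms of \eqref{para}.

Next, $\|v^{hi}\|_{L^2L^2}\lesssim\epsilon\lambda^{-s-1}$, $\|\psi_{>\Lambda}\|_\cS\lesssim\epsilon\Lambda^{-\gamma}$ and $\|\nabla\psi_{\leq\Lambda}\|_\cS\lesssim\epsilon\Lambda$. Using $\dv v=0$, we see that the terms $v^{hi}\psi_{>\Lambda}$ belong to $\mathcal R$. So do $v^{hi}\cdot\nabla q_{\leq\Lambda}$ and the commutator of $|D|a(D/\lambda)$ with $\nabla d_{\leq\Lambda}$. What is left is the third term of \eqref{para}.

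Finally,
\[
a(D/\lambda)(\Gamma d)=d^{lo}\,a(D/\lambda)\Gamma+O_\cN(\epsilon^3\lambda^{-s-1+5/r}).
\]
For a multiplier $M$ of order zero at frequency $\lambda$, the constraint $d\cdot\psi=0$ gives
\[
d^{lo}\cdot M(D)\psi=[d^{lo}\cdot{},M(D)]\psi-M(D)(d^{hi}\cdot\psi).
\]
Hence $\|d^{lo}\cdot z_b\|_{L^2L^2}\lesssim\epsilon^2\lambda^{-s-1+5/r}$. Together with \eqref{S1}, this shows that $d^{lo}\,a(D/\lambda)\Gamma$ belongs to $\mathcal R$.
\end{proof}

\subsection{Energy estimate for the velocity}
Let $\lambda>\lambda_0$. For any components of $z_a$ and $d$,
\begin{equation}\label{bil}
\lambda^{-1}\|\nabla z_a\wedge\nabla d_{\leq\Lambda}\|_{L^2L^2}\lesssim\epsilon\tilde c_\lambda.
\end{equation}
Indeed, $\|\psi^\circ\|_{L^2L^\infty}\lesssim\epsilon^2$, so $d$ may be replaced by $\varphi$. We have $\lambda^{-1}\nabla z_a=i\theta(D)z_{|\xi|a}$ and $\theta(D)z\wedge\omega=G_\omega z\wedge\omega$. So \eqref{bil} follows from \eqref{pw} and Lemma \ref{lem:pw} with $\alpha=\beta=1$, summed over $\mu\leq\Lambda$.

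The energy estimate for the heat equation gives
\begin{multline*}
\|v_\lambda\|_{L^\infty L^2}+\|\nabla v_\lambda\|_{L^2L^2}\lesssim\|P_\lambda v_0\|_{L^2}+\|P_\lambda(v\otimes v)\|_{L^2L^2}\\
+\lambda^{-1}\|P_\lambda\PP\dv(\nabla d\otimes\nabla d)\|_{L^2L^2}.
\end{multline*}
The second term is $O(\epsilon^2\lambda^{-s-1})$. In the third, $\nabla d_{>\Lambda}\otimes\nabla d_{>\Lambda}$ contributes $O(\epsilon^2\Lambda^{-\gamma}\lambda^{-s+5/r})$. The rest is
\[
\lambda^{-1}P_\lambda\PP\big(\Delta d_{\leq\Lambda}\cdot\nabla\tilde d+\Delta\tilde d\cdot\nabla d_{\leq\Lambda}\big),\qquad \tilde d=d_{\lambda/2}+d_\lambda+d_{2\lambda}.
\]
The first summand is $O(\epsilon^2\Lambda\lambda^{-s-1+5/r})$. For the second, use $\|P_\lambda\PP f\|_{L^2}\lesssim\lambda^{-1}\|\curl f\|_{L^2}$ and \eqref{bil}. We conclude that
\begin{equation}\label{ven}
\|v_\lambda\|_{L^\infty L^2}^2+\|\nabla v_\lambda\|_{L^2L^2}^2\lesssim\|P_\lambda v_0\|_{L^2}^2+\epsilon^2\tilde c_\lambda^2+\epsilon^3\lambda^{-2s-\delta}.
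\end{equation}

\subsection{Weighted energy estimate for the orientation field}
Write $\mathsf e(z)=|z|^2+|\theta(D)z|^2$. In integrals, $\rho$ means $\rho(x\cdot\omega-t)$.

\begin{lem}\label{lem:fast}
For each $z$ there is $g_z\geq0$ with $\|g_z\|_{L^1_tL^{5/2}_\omega}\lesssim\epsilon\|z\|_{L^\infty L^2}^2$ such that, for all $\rho$, $\omega$ and $I$,
\[
\int_I\int\rho\,|v|\,\mathsf e(z)\leq\frac12\int_I\int\rho\,|G_\omega z|^2+\|\rho\|_{L^\infty}\int_Ig_z(t,\omega)\rmd t.
\]
\end{lem}
\begin{proof}
Let $O_{t,x}=\{\omega:|G_\omega z|^2<2|v|\mathsf e(z)\}$ and $g_z=\int|v|\mathsf e(z)1_{O_{t,x}}(\omega)\rmd x$. The displayed inequality is immediate. If $O_{t,x}$ is not empty, then $\mathsf e(z)\lesssim|z|^2$, because $v$ is small. For $\omega,\tilde\omega\in O_{t,x}$ we then have
\[
|\omega-\tilde\omega||z|\leq|G_\omega z|+|G_{\tilde\omega}z|\lesssim|v|^{1/2}|z|.
\]
So $O_{t,x}$ has area $O(|v|)$. Minkowski's inequality gives $\|g_z(t)\|_{L^{5/2}}\lesssim\|v(t)\|_{L^\infty}^{7/5}\|z(t)\|_{L^2}^2$, and we conclude by \eqref{v2}.
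\end{proof}

Let $h=\int_{-\infty}^{x\cdot\omega-t}\rho$ for a weight $\rho$, or let $h=1$ and $\rho=0$. Call a quantity \emph{acceptable} if it is bounded by a constant times
\[
\epsilon\tilde c_\lambda^2+\epsilon^3\lambda^{-2s-\delta}+\|\rho\|_{L^\infty}\int_Ig(t,\omega)\rmd t,
\]
where $g\geq0$ is independent of $\rho$ and $I$, and $\|g\|_{L^1_tL^{5/2}_\omega}\lesssim\epsilon\tilde c_\lambda^2$.

\begin{lem}\label{lem:key}
For $\lambda>\lambda_0$, the integral $\int_I\int h\,\cL z_a\cdot\bar z_b$ is acceptable.
\end{lem}
\begin{proof}
By \eqref{para}, after renaming symbols, it suffices to consider
\begin{gather*}
I_1=\int_I\int h\,(\tilde v\cdot\nabla d_{\leq\Lambda})\cdot\bar z_b,\qquad
I_2=\int_I\int h\,\partial_kv^j\,z_a\cdot z_b,\\
I_3=\int_I\int h\,\partial_kv^j\,z_{\theta_ja}\cdot\bar z_b.
\end{gather*}

\textbf{Estimate of $I_1$.} Since $\tilde v$ is divergence free, it is the curl of a field whose $L^2L^2$ norm is $\lesssim\lambda^{-1}\min(\tilde c_\lambda,\epsilon\lambda^{-s})$. Integrate by parts. The term with $\nabla h$ is negligible, and the other term is $O(\epsilon\tilde c_\lambda^2)$ by \eqref{bil}.

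\textbf{Estimate of $I_2$.} By \eqref{v2} we may replace $h\,\partial_kv^j$ by $C=h\,\partial_kv^j_{\leq\Lambda}$. The equation for $v$ and the bound $\|(v\otimes v,\psi\otimes\psi)\|_\cA\lesssim\epsilon^2$ give
\[
\|(D_tC,\nabla C)\|_\cA+\|C\|_{L^\infty L^\infty}\lesssim\epsilon\Lambda^2.
\]
With $\tilde a=a/|\xi|$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int Cz_{\tilde a}\cdot z_b={}&-i\lambda\int C\big(z_a\cdot z_b+z_{\tilde a}\cdot z_{|\xi|b}\big)+\int D_tC\,z_{\tilde a}\cdot z_b\\
&+\int C\big(\cL z_{\tilde a}\cdot z_b+z_{\tilde a}\cdot\cL z_b\big).
\end{align*}
Integrate over $I$ and divide by $\lambda$. By \eqref{move}, the first term becomes $-2iI_2$ up to a negligible error. By \eqref{crude}, all the other terms, including the boundary values, are $O(\epsilon^3\Lambda^2\lambda^{-2s-1+10/r})$. So $I_2$ is negligible.

\textbf{Estimate of $I_3$.} By \eqref{v1}, the contribution of $w+Y$ is $O(\epsilon\tilde c_\lambda^2)$. For $V$, substitute $\theta=\theta(D)$, acting on $z_a$, in \eqref{ray}. The term with $W$ is negligible, and the term with $E$ is $O(\epsilon^2\tilde c_\lambda^2)$. In the term with $R$, use \eqref{ray1} and \eqref{move} to move one factor $\theta(D)$ onto $z_b$. This term is then $O(\epsilon^2\tilde c_\lambda^2)$ by \eqref{ray3}.

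There remain the integrals
\[
I_4=\int_I\int h\,\big(\partial_tX^j\,z_{\tilde a}+\partial_iX^j\,z_{\theta_i\tilde a}\big)\cdot\bar z_b,\qquad \tilde a=\theta_ja.
\]
Put $C=hX^j$. Since $(\partial_t+\theta\cdot\nabla)h=-\frac12\rho|\theta-\omega|^2$, we have, up to negligible errors,
\begin{equation}\label{I4}
I_4=\int_I\int\big(\partial_tC\,z_{\tilde a}+i[|D|,C]z_{\tilde a}\big)\cdot\bar z_b+\frac12\int_I\int\rho X^j\,G_\omega z_{\tilde a}\cdot\overline{G_\omega z_b}.
\end{equation}
The last term is acceptable by \eqref{flux}, because $|X|\lesssim\epsilon^2$. The first term equals
\[
\Big[\int Cz_{\tilde a}\cdot\bar z_b\Big]_{\partial I}-\int_I\int(v\cdot\nabla C)\,z_{\tilde a}\cdot\bar z_b-\int_I\int C\big(\cL z_{\tilde a}\cdot\bar z_b+z_{\tilde a}\cdot\overline{\cL z_b}\big).
\]
The boundary values are $O(\epsilon^2\tilde c_\lambda^2)$. By \eqref{ray2}, \eqref{v2} and \eqref{S1},
\[
\|v\cdot\nabla X\|_{L^1L^\infty}+\|X\otimes\nabla v\|_{L^1L^\infty}+\|X\otimes\nabla d_{\leq\Lambda}\|_{L^2L^\infty}\lesssim\epsilon^3.
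\]
With \eqref{para}, this handles the terms containing $\cL$ and the part $h\,v\cdot\nabla X^j$ of $v\cdot\nabla C$. The other part of $v\cdot\nabla C$ is $O(\epsilon^2\rho|v|)$. Its contribution is acceptable by Lemma \ref{lem:fast} and \eqref{flux}.
\end{proof}

\subsection{Completing the estimates}
Let $z=u_\lambda$ and $Z=\theta(D)z$. Then $i|D|z=\dv Z$ and $i|D|Z=\nabla z$. Therefore
\[
D_t\,\mathsf e(z)+2\dv\re(Z\cdot\bar z)=2\re(\cL z\cdot\bar z+\cL Z\cdot\bar Z).
\]
Multiplying by $h$ and integrating, we get the exact identity
\begin{equation}\label{enid}
\frac{\mathrm d}{\mathrm dt}\int h\,\mathsf e(z)+\int\rho\,|G_\omega z|^2=\int\rho\,(v\cdot\omega)\,\mathsf e(z)+2\re\int h\,(\cL z\cdot\bar z+\cL Z\cdot\bar Z).
\end{equation}
Let $\lambda>\lambda_0$. With $h=1$, Lemma \ref{lem:key} gives
\[
\|u_\lambda\|_{L^\infty L^2}^2\lesssim\|P_\lambda U_0\|_{L^2}^2+\epsilon\tilde c_\lambda^2+\epsilon^3\lambda^{-2s-\delta}.
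\]
For a general weight, integrate \eqref{enid} over $I$ and use Lemmas \ref{lem:fast} and \ref{lem:key}. By the definition of the flux,
\[
[u_\lambda]^2\lesssim\|u_\lambda\|_{L^\infty L^2}^2+\epsilon\tilde c_\lambda^2+\epsilon^3\lambda^{-2s-\delta}.
\]
These two bounds and \eqref{ven} give \eqref{imp2}. For $1\leq\lambda\leq\lambda_0$, use \eqref{crude} in place of Lemma \ref{lem:key}, and use $\|(v\otimes v,\psi\otimes\psi)\|_{L^2L^2}\lesssim\epsilon^2$ for the velocity. This completes the proof of Proposition \ref{prop:main}.

\section{Failure of the uniform bound for $s<1$}
We prove Theorem \ref{thm2} by approximating, at small scales, the relaxation system
\begin{equation}\label{relax}
\Delta V=\PP\dv(\nabla\Phi\otimes\nabla\Phi),\qquad \partial_\tau\Phi+V\cdot\nabla\Phi=0.
\end{equation}
Here $\Phi(\tau,y)$ takes values in $\ee^\perp\simeq\mathbb C$, and the letters $V$, $y$, $\tau$ have a new meaning. The system is analogous to the magnetic relaxation equations studied in \cite{BFV}. The use of a monotone energy to force small scales is in the spirit of \cite{KY}.

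Since $\nabla V$ is a singular integral of $\nabla\Phi\otimes\nabla\Phi$, for $k\geq3$ we have
\begin{gather*}
\frac{\mathrm d}{\mathrm d\tau}\|\nabla\Phi\|_{H^k}\lesssim\big(\|\nabla V\|_{L^\infty}+\|\nabla\Phi\|_{L^\infty}^2\big)\|\nabla\Phi\|_{H^k},\\
\|\nabla V\|_{L^\infty}\lesssim\big(1+\|\nabla\Phi\|_{L^2\cap L^\infty}^2\big)\log(2+\|\nabla\Phi\|_{H^k}).
\end{gather*}
Also $\frac12\frac{\mathrm d}{\mathrm d\tau}\|\nabla\Phi\|_{L^2}^2=-\|\nabla V\|_{L^2}^2$. By the usual energy method, data $\Phi_0\in C_c^\infty$ give a unique smooth local solution, which continues while $\nabla\Phi$ stays bounded. Both $V$ and $\partial_\tau V$ lie in every $H^k$. Let $\mathsf X_\tau$ be the flow of $V$.

\begin{lem}\label{lem:stretch}
For every $L>1$ there are $\Phi_0\in C_c^\infty$ and a time $\tau_0$ in the interval of existence such that $\|\nabla\mathsf X_{\tau_0}^{-1}\|_{L^\infty}>L$.
\end{lem}
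\begin{proof}
Fix a nonzero real axisymmetric $f\in C_c^\infty$, supported away from the $y_3$ axis. Let $\Phi_0=fe^{im\phi}$, where $\phi$ is the azimuthal angle and $m$ is a large integer. By uniqueness and the symmetries under rotation and reflection, $V$ is axisymmetric without swirl. Hence $\Phi=(f\circ\mathsf X_\tau^{-1})e^{im\phi}$.

Suppose that $|\nabla\mathsf X_\tau^{-1}|\leq L$ throughout. Then the solution is global. The flow preserves volume, so $|\nabla\mathsf X_\tau|\lesssim L^2$. Consequently, uniformly in $\tau$ and $m$,
\[
\operatorname{diam}\operatorname{supp}\Phi\lesssim L^2,\qquad \|\partial_3\Phi\|_{L^2}\lesssim L,\qquad \|\nabla\Phi\|_{L^2}\gtrsim mL^{-2}.
\]
Choose a compactly supported divergence free field equal to $(y_1,y_2,-2y_3)$ on a ball of radius $CL^2$. Test the first equation of \eqref{relax} with a translate of this field, chosen so that the ball covers the support of $\Phi$. We get
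\[
\|\nabla\Phi\|_{L^2}^2-3\|\partial_3\Phi\|_{L^2}^2\leq C_L\|\nabla V\|_{L^2}.
\]
For large $m$ the left side is at least $1$ for all $\tau$. This contradicts $\int_0^\infty\|\nabla V\|_{L^2}^2\rmd\tau<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take the solution from Lemma \ref{lem:stretch}, and put $B=\nabla\Phi$. Let $Q=Q(0)\circ\mathsf X_\tau^{-1}$, with $Q(0)=\chi(y)\cos(Ny\cdot\xi)$. Choose the unit vector $\xi$ and the nonzero function $\chi\in C_c^\infty(\R^3;\ee^\perp)$ so that $|\nabla(\xi\cdot\mathsf X_{\tau_0}^{-1})|>L$ on $\mathsf X_{\tau_0}(\operatorname{supp}\chi)$. For large $N$,
\[
\|Q(\tau_0)\|_{\dot H^s}\geq\tfrac12L^s\|Q(0)\|_{\dot H^s}.
\]
Fix such an $N$, and multiply $\chi$ by a constant so that $\|Q(0)\|_{\dot H^s}=\|B(0)\|_{\dot H^s}$.

Since $s<1$, we can fix $a$ with $\frac12<a<\min(1,\frac32-s)$. Let $A=\lambda^a$, where $\lambda\to\infty$. In \eqref{sys} put
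\[
y=\lambda x,\quad \tau=A^2t,\quad v=A^2\lambda^{-1}\tilde V,\quad \nabla_xd=A\tilde B,\quad q=A\tilde Q.
\]
With $\tilde D=\partial_\tau+\tilde V\cdot\nabla_y$, the system becomes
\begin{align*}
A^2\lambda^{-2}\,\PP\tilde D\tilde V&=\Delta\tilde V-\PP\dv(\tilde B\otimes\tilde B),\\
\tilde D\tilde B_j+\partial_j\tilde V^k\tilde B_k&=\lambda A^{-2}\partial_j\tilde Q,\\
\tilde D\tilde Q&=\lambda A^{-2}\dv\tilde B+A^{-1}(|\tilde B|^2-|\tilde Q|^2)d.
\end{align*}
The coefficients $A/\lambda$, $\lambda/A^2$ and $1/A$ all tend to zero. Let $d_0$ be the unit vector near $\ee$ with $d_0'=A\lambda^{-1}\Phi_0$. Let $\tilde Q(0)$ be the projection of $Q(0)$ onto $d_0^\perp$, and let $\tilde V(0)=V(0)$. Define
\[
\mathcal E=A^2\lambda^{-2}\|\tilde V-V\|_{H^3}^2+\|(\tilde B-B,\tilde Q-Q)\|_{H^3}^2,\qquad \mathcal D=\|\nabla(\tilde V-V)\|_{H^3}.
\]
Then $\mathcal E(0)\to0$.

Perform the $H^3$ energy estimate for the differences. The terms with coefficient $\lambda A^{-2}$ that are quadratic in the differences cancel after integration by parts. The transport terms are handled by the usual commutator estimate and $\|\tilde V-V\|_{L^\infty}\lesssim\mathcal D$. For the factor $d$ we use $|d|=1$ and $\nabla_yd=A\lambda^{-1}\tilde B$. As long as $\mathcal E\leq1$ and $\tau\leq\tau_0$, we obtain
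\[
\tfrac12\mathcal E'+\mathcal D^2\leq C\mathcal E+C\mathcal D\mathcal E^{1/2}+C\big(A\lambda^{-1}+\lambda A^{-2}+A^{-1}\big)\mathcal E^{1/2},
\]
where $C$ depends on $(V,B,Q)$ and not on $\lambda$. By Gronwall's inequality and local well-posedness in $H^3$, the smooth solution exists on $[0,\tau_0]$ for large $\lambda$, and $\mathcal E\to0$ uniformly there.

Returning to the original variables, we find
\[
\|U(A^{-2}\tau)\|_{H^s}=A\lambda^{s-3/2}\big(\|(B,Q)(\tau)\|_{\dot H^s}+o(1)\big),\qquad 0\leq\tau\leq\tau_0.
\]
The velocity contributes only to the error, since its relative size is $O(A\lambda^{-1}+\mathcal E^{1/2})$. Thus $\|U(0)\|_{H^s}\to0$ and $t_0=A^{-2}\tau_0\to0$, while $\|U(t_0)\|_{H^s}\geq\frac14L^s\|U(0)\|_{H^s}$ for large $\lambda$. Taking $L^s=4K$ proves the theorem.
\end{proof}

\end{document}
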